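\documentclass[11pt]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,framed,tikz}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SKK}{\mathrm{SKK}}
\newcommand{\kerv}{\operatorname{kerv}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ol}{\overline}

\title{Splitting the SKK sequence by inclusion--exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The controllable cut-and-paste group $\SKK_n^\xi$ is an extension of the bordism group $\Omega_n^\xi$ by a cyclic group. For odd $n$, Hoekzema, Stehouwer and Vesel\'a characterised the invariants that split this extension, and showed that the Kervaire semi-characteristic is one of them when the top Wu class vanishes. Their proof relies on the homotopy type of cobordism categories.

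We give a short elementary proof of these theorems and of the exact sequence behind them. The key observation is that the SKK relation makes $W\mapsto[\partial W]$ satisfy inclusion--exclusion, which forces $[\partial W]$ to be $\chi(W)$ times the sphere. We also give a stable tangential structure for which the extension does not split, disproving a conjecture of the same authors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Controllable cut-and-paste groups go back to Karras, Kreck, Neumann and Ossa \cite{KKNO}. Two compact $n$-manifolds $P$ and $Q$ with diffeomorphic boundaries can be glued in many ways. The \emph{SKK relation} asks that, for two gluing maps $f$ and $g$, the difference
\[
[P\cup_f Q]-[P\cup_g Q]
\]
be independent of $P$ and $Q$. Imposing it on closed manifolds with a tangential structure $\xi$ gives a group $\SKK_n^\xi$, whose characters are the partition functions of invertible topological quantum field theories \cite{KST,HSV25}.

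These groups are computed from bordism groups by means of the \emph{SKK sequence}
\begin{equation}\label{seq}
0\longrightarrow\langle S_b^n\rangle\longrightarrow\SKK_n^\xi\longrightarrow\Omega_n^\xi\longrightarrow0,
\end{equation}
where $S_b^n$ is the boundary of the disc. For general $\xi$, Hoekzema, Stehouwer and Vesel\'a \cite{HSV25} obtain this sequence from the homotopy theory of cobordism categories, and then study when it splits. Since their results speak only of manifolds and Euler characteristics, it is natural to ask:
\begin{leftbar}
\textit{Can the SKK sequence and its splittings be read off from the cut-and-paste relation itself?}
\end{leftbar}
We show that they can. The only substantial input from differential topology is the existence of handle decompositions.

\subsection{Splitting results in odd dimensions}
Let $n=2k-1$ and let $\xi$ be twice stabilised, that is, defined up to dimension $n+2$. Write $\mathcal M_n^\xi$ for the monoid of closed $n$-dimensional $\xi$-manifolds. We say that a homomorphism $\kappa\colon\mathcal M_n^\xi\to\Z/2$ \emph{splits} \eqref{seq} if $\langle S_b^n\rangle\cong\Z/2$, the map $\kappa$ factors through $\SKK_n^\xi$, and $\kappa(S_b^n)=1$. In that case $\SKK_n^\xi\cong\Z/2\times\Omega_n^\xi$. The following are the two main theorems of \cite{HSV25}, where they carry the same letters.

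\begin{thmx}\label{A}
A homomorphism $\kappa\colon\mathcal M_n^\xi\to\Z/2$ splits \eqref{seq} if and only if $\kappa(\partial W)\equiv\chi(W)\pmod 2$ for every compact $(n+1)$-dimensional $\xi$-manifold $W$.
\end{thmx}

For a field $F$, the Kervaire semi-characteristic of a closed $n$-manifold is
\[
\kerv_F(M)=\sum_{i<k}\dim H_i(M;F)\pmod 2.
\]

\begin{thmx}\label{B}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If the Wu class $v_k$ vanishes on all closed $2k$-dimensional $\xi$-manifolds, then $\kerv_{\Z/2}$ splits \eqref{seq}.
\item Suppose that $\xi$-manifolds are orientable over $F$. Then $\kerv_F$ splits \eqref{seq} if and only if $j_*\colon H_k(W;F)\to H_k(W,\partial W;F)$ has even rank for every compact $2k$-dimensional $\xi$-manifold $W$.
\end{enumerate}
\end{thmx}

Conjecture D of \cite{HSV25} predicts that in this setting the sequence always splits. Proposition~\ref{prop:nonsplit} gives a counterexample in every odd dimension.

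\subsection{A presentation of the SKK group}
We deduce Theorems~\ref{A} and~\ref{B}, and the sequence \eqref{seq}, from one statement. It holds for $n$ of either parity and needs only one stabilisation.

\begin{thmx}\label{C}
Let $n\geq1$ and let $\xi$ be once stabilised. Then $\SKK_n^\xi$ is the quotient of the Grothendieck group of $\mathcal M_n^\xi$ by the relations
\begin{equation}\label{rel}
[\partial W]=\chi(W)\,[S_b^n],
\end{equation}
where $W$ runs over the compact $(n+1)$-dimensional $\xi$-manifolds.
\end{thmx}

The reason for \eqref{rel} is as follows. Cover $W$ by two pieces $U$ and $V$ that overlap in a thickened hypersurface. The boundaries of $W$, $U$, $V$ and $U\cap V$ are then the four ways of gluing one of two left halves to one of two right halves, and the SKK relation gives
\[
[\partial W]=[\partial U]+[\partial V]-[\partial(U\cap V)].
\]
So both sides of \eqref{rel} satisfy inclusion--exclusion. They agree on discs, and hence on all manifolds.

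\subsection{Relation to earlier work}
Formula \eqref{rel} is known as the surgery lemma. For oriented and unoriented manifolds it is \cite[Lemma 4.3]{KKNO}, proved by following a bordism through its surgeries and computing the classes of products of spheres. Yonekura \cite[Section 3]{Yon} uses the same method for unitary invertible field theories. For twice stabilised $\xi$, the proof in \cite[Section 3.2]{HSV25} combines the Galatius--Madsen--Tillmann--Weiss theorem \cite{GMTW}, Genauer's fibre sequence \cite{Gen,Ste}, and an identification of $\SKK_n^\xi$ with the fundamental group of a cobordism category adapted from \cite{BS}; see also \cite{RSP}. That section also computes the SKK group of surfaces with boundary by pictures, and suggests that a geometric argument should exist in all dimensions. It is reported in \cite{HSV25} that Kreck, Stolz and Teichner \cite{KST} have a geometric proof of \eqref{seq}. We have not seen this unpublished work, and there may be overlap.

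Our contribution is the inclusion--exclusion argument of Section~\ref{sec:ie}. It uses no cobordism categories. Unlike the surgery method, it never has to identify a $\xi$-structure on a product of spheres, or compare one with its reverse, because every structure that occurs is restricted from $W$. That inclusion--exclusion characterises the Euler characteristic is of course classical.

The other ingredients are known, and we include their short proofs. Lemma~\ref{lem:chim} is due to \cite{KST} and appears in \cite[Proposition A.1]{Sze}. The bordism in Section~\ref{sec:pres} is that of \cite[Lemma 1.9]{KKNO}, which is also used in \cite{HSV25}. Lemma~\ref{lem:kerv} goes back to \cite[Section 5]{KM}. The deduction of Theorem~\ref{B} follows \cite{HSV25}, including the passage to the double, but does without Wu classes of manifolds with boundary.

\section{Tangential structures}

\subsection{Conventions}
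Manifolds are smooth and compact, corners are rounded, and $n\geq1$. We fix a \emph{once stabilised} tangential structure, meaning a map $\xi\colon B_{n+1}\to BO_{n+1}$. As in \cite[Section 3.2]{HSV25}, the space $B_{n+1}$ is path connected. We call $\xi$ \emph{twice stabilised} if it is the homotopy pullback of a map $B_{n+2}\to BO_{n+2}$. Every stable structure $B\to BO$ has this property.

Let $\gamma$ be the vector bundle classified by $\xi$. We use the usual description of homotopy lifts by bundle maps.

\begin{definition}
A \emph{$\xi$-structure} on a manifold $M$ of dimension $d\leq n+1$ is a fibrewise isomorphism $TM\oplus\R^{n+1-d}\to\gamma$. A \emph{$\xi$-diffeomorphism} is a diffeomorphism together with a homotopy between the two structures.
\end{definition}

The boundary $\partial M$ inherits a structure by using the outward normal as the first trivial coordinate. For $d\leq n$, reflecting the first trivial coordinate defines the reverse $\ol M$. For closed $M$, the product structure on $M\times I$ has boundary $\ol M\sqcup M$. In the twice stabilised case we may equivalently use fibrewise isomorphisms from $TM\oplus\R^{n+2-d}$ to the bundle over $B_{n+2}$.

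\subsection{Discs and doubles}
We need two facts about $\xi$-structures.

\begin{lemma}\label{lem:disc}
Any two $\xi$-structures on $D^{n+1}$ give $\xi$-diffeomorphic manifolds. We denote their boundary by $S_b^n$.
\end{lemma}
\begin{proof}
As the disc is contractible and $B_{n+1}$ is path connected, a structure is homotopic to a constant one, given by a linear isomorphism from $\R^{n+1}$ to a fixed fibre of $\gamma$. There are two homotopy classes of these, and a reflection of the disc interchanges them.
\end{proof}

\begin{lemma}\label{lem:double}
Let $\xi$ be twice stabilised and let $W$ be an $(n+1)$-dimensional $\xi$-manifold. Then the structure extends to the double $DW=W\cup_{\partial W}W^*$, where $W^*$ is a second copy of $W$.
\end{lemma}
\begin{proof}
Restrict the product structure on $W\times I$ to $\partial(W\times I)=DW$.
\end{proof}

\section{SKK groups}

Let $\mathcal M_n^\xi$ be the monoid of $\xi$-diffeomorphism classes of closed $n$-dimensional $\xi$-manifolds, and let $\G$ be its Grothendieck group. The monoid is free on the connected manifolds, so it embeds in $\G$.

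\begin{definition}
The group $\SKK_n^\xi$ is the quotient of $\G$ by the relations
\[
P\cup_fQ-P\cup_gQ=P'\cup_fQ'-P'\cup_gQ',
\]
where $P,P',Q,Q'$ are $n$-dimensional $\xi$-manifolds with $\partial P=\partial P'=Y$ and $\partial Q=\partial Q'=\ol{Y'}$, and $f,g\colon Y\to Y'$ are $\xi$-diffeomorphisms. Square brackets denote classes in $\SKK_n^\xi$.
\end{definition}

The bordism group $\Omega_n^\xi$ is the quotient of $\G$ by all boundaries $\partial W$. Indeed, a bordism from $M_0$ to $M_1$ has boundary $\ol{M_0}\sqcup M_1$, and the cylinder makes $\ol{M_0}$ inverse to $M_0$.

For an $(n+1)$-dimensional $\xi$-manifold $W$, put
\[
r(W)=\partial W-\chi(W)\,S_b^n\in\G,
\]
and let $R\subset\G$ be the subgroup generated by these elements. Theorem~\ref{C} says that $R$ is the kernel of $\G\to\SKK_n^\xi$. We prove the two inclusions in turn.

\subsection{Inclusion--exclusion and the surgery lemma}\label{sec:ie}

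\begin{lemma}[Chimaera relation]\label{lem:chim}
If $\partial P=\partial P'=Y$ and $\partial Q=\partial Q'=\ol Y$, then
\[
[P\cup Q]+[P'\cup Q']=[P\cup Q']+[P'\cup Q].
\]
\end{lemma}
\begin{proof}
The two sides are obtained by gluing $P\sqcup P'$ to $Q\sqcup Q'$ by the identity and by the swap of $Y\sqcup Y$. By the SKK relation, their difference does not change if we replace $P'$ by $P$. After this replacement the two sides are equal.
\end{proof}

Let $W$ be an $(n+1)$-dimensional $\xi$-manifold, divided into two parts $W_-$ and $W_+$ by a hypersurface $H$ which meets $\partial W$ transversally in $Y=\partial H$. We allow $H$ or $Y$ to be empty. Choose a bicollar $H\times[-1,1]$ that meets $\partial W$ in $Y\times[-1,1]$ and has $H\times[0,1]\subset W_+$. Put
\[
U=W_-\cup(H\times[0,1]),\qquad V=(H\times[-1,0])\cup W_+,
\]
with the corners rounded in small neighbourhoods of $Y\times\{1\}$ and $Y\times\{-1\}$ respectively. Then $W=U\cup V$, and as smooth manifolds
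\[
U\cong W_-,\qquad V\cong W_+,\qquad U\cap V\cong H\times I.
\]
All three carry the $\xi$-structure restricted from $W$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\fill[black!10,rounded corners=10pt] (-1.2,-1) rectangle (1.2,1);
\draw[thick,rounded corners=22pt] (-4,-1) rectangle (4,1);
\draw[thick,rounded corners=10pt] (-1.2,-1) rectangle (1.2,1);
\draw[dashed] (0,-1)--(0,1);
\fill (0,1) circle (2pt) node[above]{$Y$};
\fill (0,-1) circle (2pt) node[below]{$Y$};
\node[right] at (0,0){$H$};
\node[left] at (-4,0){$P$};
\node[right] at (4,0){$Q$};
\node[left] at (-1.2,0){$P'$};
\node[right] at (1.2,0){$Q'$};
\end{tikzpicture}
\caption{The manifold $W$, with $U\cap V$ shaded. Each of $P,P',Q,Q'$ has boundary $Y$.}
\label{fig}
\end{figure}

\begin{lemma}[Inclusion--exclusion]\label{lem:ie}
We have $[\partial W]+[\partial(U\cap V)]=[\partial U]+[\partial V]$.
\end{lemma}
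\begin{proof}
As in Figure~\ref{fig}, let
\[
P=\partial W\cap W_-,\quad P'=\partial V\cap W_-,\quad Q=\partial W\cap W_+,\quad Q'=\partial U\cap W_+.
\]
In a neighbourhood of $W_-$ we have $U=W$ and $U\cap V=V$. In a neighbourhood of $W_+$ we have $V=W$ and $U\cap V=U$. Therefore
\[
\partial W=P\cup Q,\quad\partial(U\cap V)=P'\cup Q',\quad\partial U=P\cup Q',\quad\partial V=P'\cup Q.
\]
These are equalities of $\xi$-manifolds: all four boundaries get their structure from $W$ and the outward normal, and all four coincide near $Y$. Now apply Lemma~\ref{lem:chim}.
\end{proof}

\begin{proposition}[Surgery lemma]\label{prop:surgery}
Every $(n+1)$-dimensional $\xi$-manifold $W$ satisfies $[\partial W]=\chi(W)[S_b^n]$.
\end{proposition}
\begin{proof}
Call a smooth $(n+1)$-manifold \emph{good} if the formula holds for every $\xi$-structure on it. The empty manifold is good, and so is the disc by Lemma~\ref{lem:disc}. Since $\chi$ also satisfies inclusion--exclusion, Lemma~\ref{lem:ie} shows:
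\[
\text{if $W_-$, $W_+$ and $H\times I$ are good, then so is $W$.}
\]

The hypersurface $H=S^{j-1}\times D^{n+1-j}$ divides $S^j\times D^{n+1-j}$ into two discs, and $H\times I\cong S^{j-1}\times D^{n+2-j}$. By induction on $j$, starting from $S^{-1}=\varnothing$, the manifolds $S^j\times D^{n+1-j}$ with $j\leq n$ are all good.

Now let $W$ be obtained from a good manifold $W'$ by attaching a handle $D^j\times D^{n+1-j}$. Let $H\cong S^{j-1}\times D^{n+1-j}$ be the attaching region, pushed slightly into the handle. It divides $W$ into a copy of $W'$ and a disc, and we have just seen that $H\times I$ is good. Hence $W$ is good. Every compact manifold is built from the empty one by attaching finitely many handles \cite[Chapter 5]{Wal}, so we are done.
\end{proof}

\subsection{The presentation}\label{sec:pres}

\begin{proof}[Proof of Theorem~\ref{C}]
By Proposition~\ref{prop:surgery}, the subgroup $R$ maps to zero in $\SKK_n^\xi$. It remains to check that the SKK relation holds in $\G/R$.

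Let $\partial P=Y$ and $\partial Q=\ol{Y'}$, with product structures on collars, and let $f,g\colon Y\to Y'$ be $\xi$-diffeomorphisms. Write $M_f=P\cup_fQ=P\cup C_f\cup Q$, where the mapping cylinder $C_f$ carries the homotopy of structures belonging to $f$, and likewise for $g$. Form
\[
Z=(P\times[0,3])\cup(C_f\times[0,1])\cup(C_g\times[2,3])\cup(Q\times[0,3])
\]
with the product structure on each piece. Its boundary is $\ol{M_f}\sqcup M_g\sqcup T$, where
\[
T=(Y\times[1,2])\cup(C_f\times\{1\})\cup(Y'\times[1,2])\cup(C_g\times\{2\}).
\]
A neighbourhood of $T$ in $Z$ involves only the two collars and the two cylinders, so the $\xi$-manifold $T$ does not depend on $P$ and $Q$. Moreover
\[
\chi(Z)=\chi(P)+\chi(Q)-2\chi(Y)=\chi(M_f)-\chi(Y).
\]
Consequently
\[
r(Z)-r(M_f\times I)=M_g-M_f+T+\chi(Y)\,S_b^n.
\]
Thus $M_f-M_g\equiv T+\chi(Y)S_b^n$ modulo $R$, and the right-hand side is independent of $P$ and $Q$.
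\end{proof}

\subsection{The short exact sequence}

\begin{theorem}\label{thm:seq}
The sequence \eqref{seq} is exact.
\begin{enumerate}[label=(\roman*)]
\item If $n$ is even, then $\langle S_b^n\rangle\cong\Z$.
\item If $n$ is odd and $\xi$ is twice stabilised, then $\langle S_b^n\rangle$ is zero if some closed $(n+1)$-dimensional $\xi$-manifold has odd Euler characteristic, and is $\Z/2$ otherwise.
\end{enumerate}
\end{theorem}
\begin{proof}
The subgroup of $\G$ generated by boundaries is $R+\Z S_b^n$, so exactness follows from Theorem~\ref{C}. For (i), the Euler characteristic respects the SKK relation and takes the value $2$ on $S_b^n$.

For (ii), note that $\chi(W)[S_b^n]=0$ for every closed $W$, by \eqref{rel}. The double of the disc gives $2[S_b^n]=0$, and a closed $W$ with odd Euler characteristic then gives $[S_b^n]=0$.

Suppose conversely that $[S_b^n]=0$. As $r$ is additive under disjoint union, Theorem~\ref{C} gives $S_b^n=r(W')-r(W)$ for some $W$ and $W'$. Adding discs to $W$ or $W'$ does not affect this equation, so we can arrange that $\chi(W)=\chi(W')+1$. The equation then reads $\partial W'=\partial W$. We may therefore replace $W$ by $W'$ in the double $W\cup W^*$ of Lemma~\ref{lem:double}. Since $\chi(\partial W)=0$, the resulting closed $\xi$-manifold has Euler characteristic $\chi(W')+\chi(W)$, which is odd.
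\end{proof}

\section{SKK groups in odd dimensions}

In this section $n=2k-1$ and $\xi$ is twice stabilised.

\subsection{The splitting criterion}

\begin{proof}[Proof of Theorem~\ref{A}]
If $\kappa$ splits the sequence, apply it to \eqref{rel}. Conversely, assume that $\kappa(\partial W)\equiv\chi(W)$ for all $W$. The disc gives $\kappa(S_b^n)=1$, so $\kappa$ vanishes on every $r(W)$ and factors through $\SKK_n^\xi$ by Theorem~\ref{C}. In particular $[S_b^n]\neq0$, and so $\langle S_b^n\rangle\cong\Z/2$ by Theorem~\ref{thm:seq}.
\end{proof}

\subsection{Kervaire semi-characteristics}

\begin{lemma}\label{lem:kerv}
Let $W$ be a $2k$-manifold that is orientable over $F$, and let $j_*\colon H_k(W;F)\to H_k(W,\partial W;F)$ be the natural map. Then
\[
\kerv_F(\partial W)\equiv\chi(W)+\operatorname{rank}j_*\pmod2.
\]
\end{lemma}
\begin{proof}
The dimensions of the terms of the exact sequence
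\[
0\to\operatorname{im}j_*\to H_k(W,\partial W)\to H_{k-1}(\partial W)\to H_{k-1}(W)\to\dots\to H_0(W,\partial W)\to0
\]
have even sum. The groups $H_i(\partial W)$ with $i<k$ contribute $\kerv_F(\partial W)$. The groups $H_i(W)$ with $i<k$ and $H_i(W,\partial W)\cong H^{2k-i}(W)$ with $i\leq k$ together contribute each Betti number of $W$ once.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Part (ii) follows at once from Theorem~\ref{A} and Lemma~\ref{lem:kerv}.

For (i), take $F=\Z/2$ and a $2k$-dimensional $\xi$-manifold $W$. By Lefschetz duality, the rank of $j_*$ is that of the cup product form on $H^k(W,\partial W)$. Given $x$ in this group, let $y$ be its image under $H^k(W,\partial W)\cong H^k(DW,W^*)\to H^k(DW)$. The double is a closed $\xi$-manifold by Lemma~\ref{lem:double}, so
\[
\langle x^2,[W,\partial W]\rangle=\langle y^2,[DW]\rangle=\langle v_k(DW)\,y,[DW]\rangle=0.
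\]
The form is thus alternating and has even rank. Now apply (ii).
\end{proof}

\begin{example}
A closed manifold with $w_i=0$ for $0<i<2^m$ has $v_\ell=0$ unless $2^m\mid\ell$ \cite[Theorem 5.2]{Hoe}. Hence $\kerv_{\Z/2}$ splits \eqref{seq} for structures that force these Stiefel--Whitney classes to vanish, provided $2^{m+1}\nmid n+1$. This covers $SO$, $\mathrm{Spin}$ and $\mathrm{String}$ (with $m=1,2,3$), as well as stable framings in all odd dimensions. The top Wu class also vanishes on closed $\mathrm{Pin}^-$ manifolds of dimension $4$ modulo $8$ and on closed $\mathrm{Pin}^+$ manifolds of dimension $6$ modulo $8$ \cite[Section 4]{HSV26}, so the same splitting works one dimension lower.
\end{example}

\subsection{A structure with no splitting}
The criterion of Theorem~\ref{A} cannot always be met.

\begin{proposition}\label{prop:nonsplit}
For every odd $n$ there is a stable tangential structure for which $\langle S_b^n\rangle\cong\Z/2$ and \eqref{seq} does not split.
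\end{proposition}
\begin{proof}
Let $W$ be $\mathbb{RP}^{n+1}$ with two open discs removed, so that $\chi(W)=-1$. Let $X$ be obtained by identifying the two boundary spheres, and let $L\to X$ be the line bundle obtained from $W\times\R$ by gluing with the sign $-1$. Take $\xi\colon X\to BO$ to classify $TX\oplus L$.

The quotient map $TW\oplus\R\to TX\oplus L$ is a $\xi$-structure on $W$. It induces two structures $TS^n\oplus\R^2\to TX\oplus L$ on the boundary spheres. These differ by $-1$ on $\R^2$, because the outward normal and the trivialisation of $L$ both change sign. They are therefore homotopic, and $\partial W=M\sqcup M$ for a $\xi$-manifold $M$. By \eqref{rel} we have $2[M]=-[S_b^n]$, so every homomorphism $\SKK_n^\xi\to\Z/2$ vanishes on the sphere.

By Theorem~\ref{thm:seq}, it remains to show that a closed $(n+1)$-dimensional $\xi$-manifold $\Sigma$ has even Euler characteristic. Let $h\colon\Sigma\to X$ be the underlying map, and use $\Z/2$ coefficients. The class $a=w_1(L)$ is nonzero since $W$ is connected. By Poincar\'e duality there is $b\in H^n(X)$ such that $ab$ generates $H^{n+1}(X)$. We have $w_1(\Sigma)=h^*(w_1(X)+a)$, and on a closed manifold $\Sq^1$ into the top degree is multiplication by $w_1$. Hence
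\[
h^*(ab)=w_1(\Sigma)\,h^*b+h^*(w_1(X)\,b)=\Sq^1h^*b+h^*\Sq^1b=0.
\]
So $h^*$ vanishes in degree $n+1$. Therefore $w_{n+1}(\Sigma)=0$ and $\chi(\Sigma)$ is even.
\end{proof}

\section{SKK groups in even dimensions}

For completeness we record the even-dimensional counterpart of Theorem~\ref{A}, which is essentially contained in \cite[Section 5]{HSV25}. Here $\xi$ need only be once stabilised.

\begin{proposition}
Let $n$ be even. The sequence \eqref{seq} splits if and only if there is a homomorphism $\sigma\colon\Omega_n^\xi\to\Z$ with $\sigma\equiv\chi\pmod2$. In that case $(\chi-\sigma)/2$ is a splitting.
\end{proposition}
\begin{proof}
Given $\sigma$, the homomorphism $(\chi-\sigma)/2\colon\SKK_n^\xi\to\Z$ sends $S_b^n$ to $1$. Given a splitting $\psi$, the homomorphism $\sigma=\chi-2\psi$ vanishes on $S_b^n$, and so descends to $\Omega_n^\xi$ by Theorem~\ref{thm:seq}.
\end{proof}

A torsion class with odd Euler characteristic therefore rules out a splitting. If $\Omega_n^\xi$ is finitely generated this is the only obstruction, since $\sigma$ can then be chosen on a basis of $\Omega_n^\xi$ modulo torsion. If all Euler characteristics are even one can take $\sigma=0$, and for oriented structures one can take the signature.

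\end{document}
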